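\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\sm{\smallsetminus}
\def\link{{\mathrm{lk}}}
\def\wg{{\widetilde g}}
\def\wH{{\widetilde H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Linear inequalities for face numbers of manifolds]{The linear inequalities for face numbers of homology manifolds and Buchsbaum* complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
All linear inequalities satisfied by the face numbers of connected homology manifolds, and of connected Buchsbaum* complexes, over a field of characteristic two are determined in every dimension. They are the consequences of the lower bound theorem and of the known inequalities for vertex links. The inequalities of the generalized lower bound theorem for manifolds are shown to be complete as well: together with nonnegativity of the Betti numbers, they imply every linear inequality between face numbers and Betti numbers. The proofs rest on a construction of asymptotically extremal homology manifolds inside branched covers of spaces of plane trees.
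\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The linear inequalities which hold for the face numbers of simplicial spheres are known. They were proposed for polytopes by McMullen and Walkup \cite{MW}, who also showed that no stronger ones are possible, and their validity for spheres is part of the $g$-theorem \cite{Ad, PP, KX}. Many inequalities have since been found for triangulated manifolds; see \cite{KN2, Sw2}. In this paper we show that, for homology manifolds and for the larger class of Buchsbaum* complexes of Athanasiadis and Welker \cite{AW}, the known list is complete. Undefined terminology can be found in \cite{St} and \cite{Mu}.

All complexes are finite, and homology manifolds have no boundary. Let $\Delta$ be a pure simplicial complex of dimension $d-1 \ge 2$, with $f$-vector $(f_0,\dots,f_{d-1})$ and $h$-vector $(h_0,\dots,h_d)$, and let $g_i = h_i - h_{i-1}$. Thus $g_1 = f_0-d-1$ and $g_2 = f_1 - df_0 + \binom{d+1}{2}$. The \emph{short $h$-vector} \cite{HN} of $\Delta$ has entries
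\[ s_i = \sum_v h_i(\link_\Delta(v)) = (i+1)h_{i+1} + (d-i)h_i \qquad (0 \le i \le d-1), \]
where $v$ ranges over the vertices. We set
\[ a_i = \begin{cases} s_i - s_{i-1}, & \text{if } 1 \le i \le (d-1)/2, \\ s_i - s_{d-1-i}, & \text{if } (d-1)/2 < i \le d-1. \end{cases} \]
Since $a_1 = 2g_2 + dg_1$, the numbers
\begin{equation} \label{eq:coord}
g_1, \ g_2, \ a_2, \ a_3, \dots, a_{d-1}
\end{equation}
form a system of affine coordinates on the space $\RR^d$ of $f$-vectors. Its origin is the $f$-vector of the boundary of the $d$-simplex.

Buchsbaum* complexes include orientable homology manifolds and doubly Cohen--Macaulay complexes. It was shown in \cite{AW} that connected Buchsbaum* complexes satisfy $g_2 \ge 0$ and have doubly Cohen--Macaulay vertex links, and further restrictions on their face numbers were asked for in \cite[Question 5.7]{AW}. Our first result describes all linear ones.

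\begin{theorem} \label{thm:f}
Let $d \ge 3$ and let $\FF$ be a field of characteristic two.
\begin{itemize}
\item[(i)] The closed convex hull of the $f$-vectors of connected $(d-1)$-dimensional Buchsbaum* complexes over $\FF$ is the simplicial cone defined by
\[ g_1 \ge 0, \qquad g_2 \ge 0, \qquad a_i \ge 0 \quad (2 \le i \le d-1). \]
\item[(ii)] The closed convex hull of the $f$-vectors of connected $(d-1)$-dimensional homology manifolds over $\FF$ is the face of this cone on which $a_i = 0$ for all $i > (d-1)/2$.
\end{itemize}
\end{theorem}

Thus, apart from $g_1 \ge 0$ and $g_2 \ge 0$, every linear inequality for the face numbers of homology manifolds comes from summing over the vertex links an inequality for spheres.

Finer inequalities involve the reduced Betti numbers $\beta_i = \dim_\FF \wH_i(\Delta;\FF)$. Following Murai and Nevo \cite{MN}, we set
\[ \wg_j = g_j - \binom{d+1}{j} \sum_{i=1}^{j} (-1)^{j-i} \beta_{i-1} \qquad (1 \le j \le d/2). \]
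The generalized lower bound inequalities for manifolds \cite{NS, BD, MN} state that $\wg_j \ge 0$. By the Dehn--Sommerville relations and Poincar\'e duality, all face numbers and Betti numbers of a connected orientable homology manifold are affine functions of the vector
\begin{equation} \label{eq:gb}
(\wg_1,\dots,\wg_{\lfloor d/2 \rfloor}, \, \beta_1,\dots,\beta_{\lfloor (d-1)/2 \rfloor}).
\end{equation}

\begin{theorem} \label{thm:betti}
Let $d \ge 3$ and let $\FF$ be a field of characteristic two. The closed convex hull of the vectors \eqref{eq:gb} of connected $(d-1)$-dimensional homology manifolds over $\FF$ is the entire nonnegative orthant.
\end{theorem}

The validity of the inequalities in these theorems follows from known results, and this is the reason for the assumption on the characteristic. What is new is that there are no others. This is deduced from the following construction, which works over the integers.

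\begin{theorem} \label{thm:main}
Let $k \ge 1$ and $d \ge 2k+1$. Given $\binom{k+2}{2}$ pairwise coprime integers with minimum $p \ge 2$ and product $Q$, there exists a connected orientable integral homology manifold $M$ of dimension $d-1$ with the following properties:
\begin{itemize}
\item[(i)] Every $(k-1)$-dimensional face of $M$ lies in at least $p$ facets, and $f_i(M) = O(Q/p)$ for $i < k$.
\item[(ii)] $s_i(M) = cQ + O(Q/p)$ for $k \le i \le d-1-k$, and $s_i(M) = O(Q/p)$ for all other $i$.
\end{itemize}
Here $c > 0$ and the implied constants depend only on $k$ and $d$.
\end{theorem}

The case $d = 2k+1$ deserves comment. The number of facets of a sphere of dimension $2k$, or of a manifold of dimension $2k-1$, is at most a constant multiple of $f_{k-1}$. Theorem \ref{thm:main} shows that no such bound holds for homology manifolds of dimension $2k$, for any $k$. These manifolds are analogues of triangulated surfaces of large minimum degree.

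Manifolds with the asymptotic behavior in (ii) are classical for $k=1$. They include neighborly surfaces and manifolds obtained from stacked spheres by adding many handles; see \cite{Wa, Lu, DS}. For $d=2k+2$, neighborly spheres have this behavior, but they lack the homology needed for Theorem \ref{thm:betti}. For general $k$, the closest published construction that we know is that of Klee and Novik \cite{KN1}, who found a product of spheres as the boundary of a subcomplex of a cross-polytope with no interior faces of low dimension. We too take the boundary of a subcomplex of a sphere. Our spheres are branched covers of arc complexes of punctured polygons \cite{Ha, Pe}, and the use of coprime orders to obtain homology spheres goes back to Brieskorn \cite{Br}. The subcomplexes are punctured relatives of the $\nu$-Tamari complexes of \cite{CPS}. We prove all that we need about these objects.

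Section \ref{sec:pre} collects known inequalities and two general lemmas. The homology spheres are constructed in Section \ref{sec:spheres} and the manifolds in Section \ref{sec:manifolds}. The three theorems are proved in Section \ref{sec:enum}. Section \ref{sec:further} records one more consequence and the limits of the method.

\section{Preliminaries and elementary properties}
\label{sec:pre}

This section fixes notation and states the results which we quote. Homology has integer coefficients unless a field is specified, and $\{\varnothing\}$ is the sphere of dimension $-1$. A pure $(d-1)$-dimensional complex is a \emph{homology manifold} if the link of each nonempty face $\sigma$ has the homology of a sphere of dimension $d-1-|\sigma|$, and a \emph{homology sphere} if this holds for $\sigma = \varnothing$ as well. For a pure complex $\Delta$ of dimension $d-1$ we have
\begin{equation} \label{eq:short}
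s(\Delta,t) := \sum_i s_i(\Delta) t^i = \sum_{\sigma \in \Delta} |\sigma| \, t^{|\sigma|-1} (1-t)^{d-|\sigma|}.
\end{equation}
In particular, $s_i - (i+1)f_i$ is a linear combination of $f_0,\dots,f_{i-1}$.

By \cite[Proposition 2.3]{AW}, a $(d-1)$-dimensional Buchsbaum complex $\Delta$ is \emph{Buchsbaum*} over $\FF$ if and only if, for every nonempty face $\sigma$, restriction of cycles gives a surjection
\[ \wH_{d-1}(\Delta;\FF) \to \wH_{d-1-|\sigma|}(\link_\Delta(\sigma);\FF). \]
Orientable homology manifolds and doubly Cohen--Macaulay complexes are Buchsbaum*, and links of nonempty faces in Buchsbaum* complexes are doubly Cohen--Macaulay \cite[Propositions 2.5 and 2.7, Corollary 2.12]{AW}.

\begin{theorem} \label{thm:known}
Let $d \ge 3$.
\begin{itemize}
\item[(i)] {\rm (\cite[Proposition 5.5]{AW})} Connected $(d-1)$-dimensional Buchsbaum* complexes satisfy $g_1 \ge 0$ and $g_2 \ge 0$.
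\item[(ii)] {\rm (\cite[Section 3]{APP}; see also \cite{PP, KX})} An $(e-1)$-dimensional doubly Cohen--Macaulay complex over a field of characteristic two satisfies $h_0 \le h_1 \le \cdots \le h_{\lfloor e/2 \rfloor}$ and $h_i \le h_{e-i}$ for $i \le e/2$.
\item[(iii)] {\rm (\cite[Section 5]{MN}, with \cite{PP, KX})} Connected $(d-1)$-dimensional homology manifolds over a field of characteristic two satisfy $\wg_j \ge 0$ for $1 \le j \le d/2$.
\end{itemize}
\end{theorem}

Part (iii) is proved in \cite{MN} under the weak Lefschetz property for vertex links, which \cite{PP, KX} supply. The next lemma is standard (compare \cite{Mi}).

\begin{lemma} \label{lem:boundary}
Let $M \subseteq W$ be subcomplexes of a $d$-dimensional homology sphere $\Sigma$. Suppose that $\link_W(\sigma)$ is acyclic for every nonempty $\sigma \in M$ and equal to $\link_\Sigma(\sigma)$ for every $\sigma \in W \sm M$.
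\begin{itemize}
\item[(i)] $H^i(W,M) \cong H_{d-i}(W)$, with coefficients in $\ZZ$ or in a field.
\item[(ii)] If $M$ has a vertex, then $W$ is pure of dimension $d$ and $M$ is an orientable homology manifold of dimension $d-1$. Moreover,
\begin{equation} \label{eq:recip}
t^d s(W,1/t) = \sum_{\sigma \in W \sm M} |\sigma| \, t^{|\sigma|-1}(1-t)^{d+1-|\sigma|} = s(W,t) - (1-t)s(M,t).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
The set $|W| \sm |M|$ is open in $|\Sigma|$, so Lefschetz duality \cite[\S 70]{Mu} gives $H^i(W,M) \cong H_{d-i}(|W| \sm |M|)$. This set is homotopy equivalent to the order complex of the poset $W \sm M$. Add the nonempty faces of $M$ to this poset in order of decreasing dimension. Each step attaches a cone over an acyclic complex and leaves homology unchanged. This proves (i).

A maximal face of $W$ has link $\{\varnothing\}$, which is not acyclic, so it is a facet of $\Sigma$. For nonempty $\sigma \in M$, part (i) applied to the links of $\sigma$ shows that $\link_M(\sigma)$ has the homology of a sphere of dimension $d-1-|\sigma|$. Hence $M$ is a homology manifold of dimension $d-1$. It is oriented by the boundary of the sum of the facets of $W$, oriented as in $\Sigma$.

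For a vertex link $B$ of $W$, expanding $1 = (t + (1-t))^{|\tau|}$ gives
\[ t^d h(B,1/t) = \sum_{\tau \in B} (t-1)^{d-|\tau|} = \sum_{\rho \in B} t^{|\rho|}(1-t)^{d-|\rho|} \sum_{\rho \subseteq \tau \in B} (-1)^{d-|\tau|}. \]
The inner sum is $0$ if $\link_B(\rho)$ is acyclic and $1$ otherwise. Summing over the vertices yields the first equality in \eqref{eq:recip}. The second follows from \eqref{eq:short}.
\end{proof}

The following is a form of the rank selection theorem of Browder and Klee \cite{BK}. We write $\Gamma \sm I$ for the complex of faces of $\Gamma$ which are disjoint from a set $I$ of vertices.

\begin{lemma} \label{lem:color}
Let $\Gamma$ be a connected Buchsbaum* complex over $\FF$ of dimension $e \ge 2$, and let $I$ be a set of vertices which meets every facet exactly once. Then $\Gamma \sm I$ is connected and Buchsbaum* over $\FF$ of dimension $e-1$, and $0 \le s_i(\Gamma \sm I) \le s_i(\Gamma)$ for $0 \le i \le e-1$.
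\end{lemma}
\begin{proof}
Clearly $\Gamma \sm I$ is pure of dimension $e-1$. For $\sigma \in \Gamma \sm I$ and $B = \link_\Gamma(\sigma)$ we have, with coefficients in $\FF$,
\[ H_{i+1}(B, B \sm I) \cong \bigoplus_{v} \wH_i(\link_\Gamma(\sigma \cup \{v\})), \]
where $v$ ranges over the vertices of $B$ in $I$. This vanishes unless $i = m$, where $m = e-1-|\sigma|$. The case $\sigma = \varnothing$ shows that $\Gamma \sm I$ is connected.

Let $\sigma \ne \varnothing$. Since $\wH_i(B) = 0$ for $i \le m$, the homology of $B \sm I$ vanishes below degree $m$, and in degree $m$ it is generated by cycles of the complexes $\link_\Gamma(\sigma \cup \{v\})$. Each such cycle is the restriction of a cycle of $\link_\Gamma(v) \subseteq \Gamma \sm I$, because $\link_\Gamma(v)$ is Buchsbaum*. Thus $\Gamma \sm I$ is Buchsbaum*. The inequalities follow by applying to vertex links the nonnegativity and monotonicity of $h$-vectors of Cohen--Macaulay complexes \cite[Theorem 2.1]{St2}.
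\end{proof}

\section{Homology spheres from plane trees}
\label{sec:spheres}

This section constructs the homology spheres in which our manifolds lie.

\subsection{Spaces of trees}

Let $S$ be a finite set of \emph{points} and $L$ a nonempty, cyclically ordered finite set of \emph{legs}. We call $(S,L)$ \emph{stable} if $S \ne \varnothing$ or $|L| \ge 3$, and we consider only stable pairs.

\begin{definition}
An \emph{$(S,L)$-tree} is a finite tree in which each point is placed at a node and each leg is attached, as a half-edge, to a node called its \emph{foot}. Several points may share a node. The half-edges at each node are cyclically ordered, so that a walk around the tree meets the legs in their given cyclic order. A node which carries no point is called \emph{empty} and must have degree at least three, legs included. Trees are taken up to isomorphism.
\end{definition}

Legs do not count as edges. Contracting edges of an $(S,L)$-tree gives an $(S,L)$-tree, and distinct edges induce distinct bipartitions of $S \sqcup L$. Summing degrees shows that a tree with $m$ nonempty nodes has at most
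\begin{equation} \label{eq:edges}
2m + |L| - 3
\end{equation}
edges, with equality exactly when nonempty nodes have degree one and empty nodes have degree three.

Let $Y(S,L)$ be the space of $(S,L)$-trees with positive edge lengths. It is the union of one closed orthant for each tree, where an edge of length zero is understood to be contracted. The tree with one node is the apex of this cone.

We regard legs as infinite rays. The walk around a tree, called its \emph{contour}, runs once along each side of each edge and leg. It passes each node through the \emph{corners} between consecutive half-edges. The part of the contour from the end of one leg to the end of the next is a copy of $\RR$, which we call a \emph{gap}.

Suppose that $x \in L$ has predecessor $\mu$ and successor $\nu$ and that $(S,L \sm x)$ is stable. Remove $x$ from a tree $T$ and suppress its foot if it has become empty of degree two. This gives $T' \in Y(S,L \sm x)$, and $T$ is recovered from $T'$ and the place at which $x$ was attached. This place is an arbitrary element of the gap of $T'$ from $\mu$ to $\nu$. Parametrize the gap by length $t$, with $t=0$ at the foot of $\mu$ and $t = \ell(T') \ge 0$ at the foot of $\nu$. Then $T \mapsto (T',t)$ is a continuous, positively homogeneous bijection between cones over compact spaces, hence a homeomorphism
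\begin{equation} \label{eq:slideY}
Y(S,L) \cong Y(S,L \sm x) \times \RR.
\end{equation}
Changing $t$ will be called \emph{sliding} $x$.

\subsection{Branched covers}

Fix pairwise coprime integers $p_e \ge 2$, one for each two-element subset $e$ of $S$. Fix also an ordering $(i,j)$ of each $e$ and a \emph{base leg} $\lambda \in L$.

Let $\delta_e(T)$ be the length of the path from $i$ to $j$ in $T$. If $\delta_e > 0$, the walk around this path alone is a circle, which we identify with $\RR/\ZZ$ by rescaling, with $i$ at $0$ and $j$ at $1/2$. Retracting $T$ onto the path maps the contour monotonically once around this circle. Let $\theta_e(T)$ be the image of $\lambda$. The function
\[ z_e = \delta_e \exp(2\pi \sqrt{-1}\, \theta_e), \]
extended by zero where $\delta_e = 0$, is continuous on $Y(S,L)$. We define
\[ X(S,L) = \{ (T,(y_e)) : T \in Y(S,L), \ y_e \in \CC, \ y_e^{p_e} = z_e(T) \text{ for all } e \}. \]
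The group $G = \prod_e \ZZ/p_e$ acts by multiplying the $y_e$ by roots of unity, with quotient $Y(S,L)$. The space $X(S,L)$ is the infinite cone over the subspace $\Sigma(S,L)$ on which the total edge length is one.

The base leg is immaterial. If $\lambda'$ is another one, let $\varepsilon_e \in [0,1]$ be the distance covered in $\RR/\ZZ$ as the contour runs from $\lambda$ to $\lambda'$. Multiplying each $y_e$ by $\exp(2\pi\sqrt{-1}\,\varepsilon_e/p_e)$ identifies the two versions of $X(S,L)$ over $Y(S,L)$. Since sliding a leg other than the base leg does not change $z_e$, we obtain from \eqref{eq:slideY} a homeomorphism
\begin{equation} \label{eq:slide}
X(S,L) \cong X(S,L \sm x) \times \RR.
\end{equation}

On each closed orthant, $z_e$ takes values in the closed upper half-plane or in the closed lower half-plane. Hence the orthant of $T$ lifts to $X(S,L)$ in exactly $\prod p_e$ ways, the product being over the pairs $e$ whose points lie at distinct nodes of $T$. These lifts divide $\Sigma(S,L)$ into simplices. The vertices of a simplex over $T$ correspond to the edges of $T$.

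\begin{example} \label{ex:two}
Let $S = e = \{i,j\}$ and $L = \{\lambda\}$. There are two trees with one edge, in which $\lambda$ is attached at $i$ or at $j$, and two trees with two edges. The map $z_e$ is a homeomorphism onto $\CC$, and $\Sigma(S,L)$ is a cycle of length $2p_e$.
\end{example}

For a node $u$ of a tree, let $S_u$ be the set of points at $u$ and $L_u$ the cyclically ordered set of half-edges at $u$. The pair $(S_u,L_u)$ is stable.

\begin{proposition} \label{prop:complex}
$\Sigma(S,L)$ is a simplicial complex. The link of a face $\sigma$ over $T$ is the join of the complexes $\Sigma(S_u,L_u)$, where $u$ ranges over the nodes of $T$.
\end{proposition}
\begin{proof}
We must show that a simplex $\sigma$ is determined by its vertices. Suppose that the points of $e$ lie at distinct nodes of its tree $T$. At the vertices of $\sigma$ where $y_e \ne 0$, the number $y_e/|y_e|$ is a $2p_e$th root of unity. If $\lambda$ retracts to an end of the path joining the two points, this number is constant on the interior of $\sigma$. Otherwise it takes two adjacent values at the vertices and ranges over the arc between them. Since $2p_e \ge 4$, this arc is determined by its ends. Thus the vertices determine the half-plane containing $z_e$ and the branch of its root. It remains to recover $T$.

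The vertices give the bipartitions of $S \sqcup L$ induced by the edges, and these determine $T$ apart from its cyclic orders \cite[Theorem 3.1.4]{SS}. Let $h_0,h,h'$ be distinct half-edges at a node, with $h_0$ leading to $\lambda$. Suppose that $h'$ leads to a leg $\lambda'$, possibly $h'$ itself. The cyclic order of $(h_0,h,h')$ is then that of $(\lambda,h,\lambda')$. This is given in advance if $h$ is a leg, and is visible in the vertex of $\sigma$ corresponding to $h$ if $h$ is an edge. If neither $h$ nor $h'$ leads to a leg, they lead to points $i$ and $j$, and the cyclic order is determined by the half-plane containing $z_{\{i,j\}}$. This proves the first statement.

A tree which contracts to $T$ is obtained by inserting an $(S_u,L_u)$-tree at each node $u$. In a lift containing $\sigma$, the branch of $y_e$ is prescribed by $\sigma$ unless $e \subseteq S_u$ for some $u$. In that case the branch is arbitrary, and $z_e$ agrees with the corresponding function of the inserted tree, whose base leg is taken to be the half-edge leading to $\lambda$. The second statement follows.
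\end{proof}

We will use cohomology with compact supports. If $X$ is the infinite cone over a complex $\Gamma$, then $H_c^{i+1}(X) \cong \wH^i(\Gamma)$. We say that a locally compact space $Z$ \emph{escapes} if there is a proper map $Z \times [0,\infty) \to Z$ which is the identity on $Z \times \{0\}$. In that case $H_c^*(Z) = 0$, because $H_c^*(Z \times [0,\infty)) = 0$.

\begin{proposition} \label{prop:sphere}
$\Sigma(S,L)$ is an integral homology sphere of dimension $2|S|+|L|-4$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:complex}, it suffices to show for all stable pairs that $X(S,L)$ has the compactly supported cohomology of $\RR^{2|S|+|L|-3}$. If $S = \varnothing$, this follows from \eqref{eq:slide}. Otherwise \eqref{eq:slide} allows us to assume that $L = \{\lambda\}$, and we write $X(S)$ and $Y(S)$. Both are single points if $|S|=1$, so let $|S| \ge 2$.

Fix a pair $e \subseteq S$ and let $X_e(S)$ be the cover of $Y(S)$ in which only the root $y_e$ is adjoined. We first prove the assertion for $X_e(S)$, by induction on $|S|$. The case $S = e$ is Example \ref{ex:two}. Otherwise choose $x \in S \sm e$ and let $U \subseteq X_e(S)$ be the open set where $x$ is alone at a node of degree one. Turning the edge at this node into a leg and sliding it gives
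\[ U \cong X_e(S \sm x) \times \RR \times (0,\infty). \]
An element of the complement of $U$ is an element of $X_e(S \sm x)$ together with a position for $x$ on its tree or on the ray $\lambda$. Moving $x$ toward the end of $\lambda$ at unit speed shows that this complement escapes. Hence $H_c^*(X_e(S)) \cong H_c^*(U)$, which completes the induction.

Next, move $\lambda$ once around the contour of the rest of the tree, at constant speed and in unit time. This preserves the total length and increases each $\theta_e$ by one. It therefore lifts to a proper homotopy on $X(S)$ from the identity to the element $(1,\dots,1)$ of $G$. Since the $p_e$ are pairwise coprime, this element generates $G$. So $G$ acts trivially on $H_c^*(X(S))$, with any coefficients.

Let $q$ be a prime. Choose $e$ so that the order of $G' = \prod_{e' \ne e} \ZZ/p_{e'}$ is prime to $q$. Then $X(S)/G' = X_e(S)$, and the transfer \cite[Section III.2]{Bre} gives
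\[ H_c^*(X(S);\ZZ/q) = H_c^*(X(S);\ZZ/q)^{G'} \cong H_c^*(X_e(S);\ZZ/q). \]
As $q$ is arbitrary, the result follows from the universal coefficient theorem.
\end{proof}

\section{Construction of the manifolds}
\label{sec:manifolds}

This section finds a homology manifold with boundary in $\Sigma(S,L)$ by restricting the side on which a leg may be attached to an edge.

\subsection{Good trees}

A \emph{marking} of $(S,L)$ consists of a set $K \subseteq L$ of \emph{marked} legs and a \emph{root}, which is either a point or an unmarked leg. At an empty node of a tree, the half-edge leading to the root is called the \emph{parent}.

\begin{definition}
A marked leg is \emph{bad} in $T$ if its foot is empty and it immediately follows the parent in the cyclic order there. The tree $T$ is \emph{good} if it has no bad leg. We denote by $X^+(S,L)$ the part of $X(S,L)$ which lies over good trees.
\end{definition}

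Contractions of good trees are good. Hence $X^+(S,L)$ is either empty or the cone over a subcomplex of $\Sigma(S,L)$. We call a marking \emph{exceptional} if $S = \varnothing$ and $K$ consists of one leg, which immediately precedes the root in $L$. In that case the marked leg immediately precedes the parent at its foot in every tree, so all trees are good.

\begin{lemma} \label{lem:key}
If $\varnothing \ne K \ne L$ and the marking is not exceptional, then $H_c^*(X^+(S,L)) = 0$.
\end{lemma}
\begin{proof}
Write $X^+ = X^+(S,L)$. We use induction on $|L|$. If $S = \varnothing$ and $|L|=3$, then a marked leg follows the root and $X^+$ is empty. In all other cases any leg can be slid. Since some unmarked leg immediately follows a marked one, there are two cases to consider.

\medskip
\noindent {\sf Case 1:} An unmarked leg $x$, other than the root, immediately follows a marked leg $\mu$. We slide $x$ and use the notation of \eqref{eq:slideY}. For $t<0$, the leg $x$ is attached to the ray $\mu$, and the cyclic order at its foot is (parent, $\mu$, $x$). So $\mu$ is bad. For $t \ge 0$, attaching $x$ creates no new bad leg. Moreover, a leg which is bad in $T'$ stays bad, unless it is $\nu$ and $t \ge \ell(T')$. Hence the set of $t$ for which $(T',t)$ is good is $[0,\infty)$, $[\ell(T'),\infty)$ or empty. Increasing $t$ shows that $X^+$ escapes.

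\medskip
\noindent {\sf Case 2:} There is no such $x$. Then the root is a leg $r$ and the cyclic order of $L$ is
\[ (r, x_1,\dots,x_a, \mu_1,\dots,\mu_m), \qquad K = \{\mu_1,\dots,\mu_m\}, \quad a \ge 0. \]
We slide $r$ in the gap of $T'$ from $\mu_m$ to $\nu$, where $\nu = x_1$ if $a \ge 1$ and $\nu = \mu_1$ otherwise.

We claim that a marked leg $\mu$ which is bad for some $t$ remains bad as $t$ increases. If $r$ is attached to the ray $\mu$, then either $\mu = \mu_m$ and $t<0$, and $\mu$ is not bad, or $\mu = \nu$ and $t > \ell(T')$, and $\mu$ is bad. For other $t$, let $u$ be the foot of $\mu$ in $T'$ and let $h$ be the half-edge preceding $\mu$ at $u$. Then $\mu$ is bad exactly when $u$ is empty and $r$ is attached to the branch of $h$ or in the corner between $h$ and $\mu$. The contour leaves this branch and corner only by going out along the ray $\mu$, where $\mu$ is still bad. This proves the claim.

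If $a \ge 1$, let $Z = X^+(S,L \sm r)$, with root $x_1$ and the same marked legs. If $a=0$, let $Z = \varnothing$. For $t > \ell(T')$, an element $(\xi,t)$ of $X(S,L \sm r) \times \RR$ lies in $X^+$ if and only if $\xi \in Z$. By the claim, $Z \times \RR$ is a closed subset of $X^+$. Its complement in $X^+$ satisfies $t \le \ell(T')$ and is preserved by decreasing $t$, so it escapes. Therefore $H_c^*(X^+) \cong H_c^*(Z \times \RR)$. This vanishes, either because $Z$ is empty or by induction, since the new marking is not exceptional.
\end{proof}

\subsection{The manifolds}

Let $k$, $d$ and the coprime integers be as in Theorem \ref{thm:main}. For the rest of the paper we take
\[ S = \{0,1,\dots,k+1\}, \qquad |L| = d-2k, \qquad K = L, \]
with the point $0$ as root and the given integers as the $p_e$. Then $\Sigma = \Sigma(S,L)$ is a homology sphere of dimension $d$.

Let $W \subseteq \Sigma$ be the subcomplex of faces over good trees. Call a tree \emph{interior} if every leg has an empty foot and immediately precedes the parent there. Interior trees are good, and a tree which contracts to an interior tree is interior. Hence the faces over good trees which are not interior form a subcomplex $M$ of $W$. It contains all faces over trees without empty nodes. Both $W$ and $M$ are invariant under $G$.

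\begin{proposition} \label{prop:manifold}
The complexes $M \subseteq W \subseteq \Sigma$ satisfy the hypotheses of Lemma \ref{lem:boundary}, and $M$ is a connected orientable integral homology manifold of dimension $d-1$.
\end{proposition}
\begin{proof}
Let $\sigma$ be a nonempty face of $W$ over $T$. For each node $u$, mark those elements of $L_u$ which are legs of $T$. As root take $0$ if $0 \in S_u$, and the half-edge leading to $0$ otherwise. A tree contracting to $T$ is good if and only if all inserted trees are good. So $\link_W(\sigma)$ is the join of the subcomplexes of good faces in the $\Sigma(S_u,L_u)$.

Every $L_u$ has an unmarked element, since $T$ has an edge. The tree $T$ is interior exactly when each of these markings either has no marked leg or is exceptional. In that case $\link_W(\sigma) = \link_\Sigma(\sigma)$. Otherwise some factor of the join is acyclic by Lemma \ref{lem:key}, and so is the join. Thus Lemma \ref{lem:boundary} applies.

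It remains to show that $M$ is connected. Its vertices lie over trees with two nodes, both nonempty. For $x \in S$ and a gap $\gamma$, let $T(x,\gamma)$ be the tree obtained from the one-node tree by moving $x$ to the end of a new edge in that gap. Since $|S| \ge 3$, every tree with two nodes has a node with two or more points. Moving one of them to the end of a new edge shows that every vertex of $M$ is adjacent to a vertex over some $T(x,\gamma)$. Likewise, every vertex over $T(x,\gamma)$ is adjacent to a vertex over $T(x',\gamma')$, for any $\gamma'$ and any $x' \ne x$.

Hence each component of $M$ contains a vertex over every $T(x,\gamma)$, and so $G$ acts transitively on the components. Such a vertex is fixed by the factors $\ZZ/p_e$ with $x \notin e$. As $x$ varies these factors generate $G$, so there is only one component.
\end{proof}

\begin{example}
For $k=1$ and $d=3$, with integers $p_1,p_2,p_3$, the surface $M$ has $2(p_1p_2+p_1p_3+p_2p_3)$ vertices, $12Q$ edges and $8Q$ triangles.
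\end{example}

\section{Face enumeration}
\label{sec:enum}

This section proves the theorems stated in the introduction. Call a face of $\Sigma$ \emph{free} if the $k+2$ points lie at distinct nodes of its tree. The number of trees depends only on $k$ and $d$. The tree of a free face has $Q$ lifts, on which $G$ acts freely, and every other tree has at most $Q/p$ lifts. Thus only $O(Q/p)$ faces are not free.

A free face has at least $k+1$ vertices. The legs of an interior tree have $d-2k$ distinct empty feet, so a free face of $W \sm M$ has at least $(k+1)+(d-2k)$ vertices. We conclude that
\begin{equation} \label{eq:few}
\# \{\sigma \in W: |\sigma| \le k\} = O(Q/p), \qquad \# \{\sigma \in W \sm M: |\sigma| \le d-k\} = O(Q/p).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the manifold $M$ of Proposition \ref{prop:manifold}. By \eqref{eq:edges}, a face which is not free has at most $d-1$ vertices, so the facets of $M$ are free. A face with $k$ vertices is not free and hence is fixed by some factor $\ZZ/p_e$ of $G$. This factor acts freely on the facets containing the face. Together with \eqref{eq:few}, this proves (i).

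By \eqref{eq:short} and the first estimate in \eqref{eq:few}, we have $s_i(W) = O(Q/p)$ for $i<k$. By \eqref{eq:recip} and the second estimate, $s_{d-i}(W) = O(Q/p)$ for $i < d-k$. The sum of all $s_i(W)$ is $(d+1)f_d(W)$, which equals $cQ$ for a positive integer $c$ depending only on $k$ and $d$. Therefore, coefficientwise,
\begin{equation} \label{eq:sW}
s(W,t) = cQ \, t^k + O(Q/p).
\end{equation}
Now \eqref{eq:recip} gives $(1-t)s(M,t) = cQ(t^k - t^{d-k}) + O(Q/p)$, which is (ii).
\end{proof}

The remaining extreme rays in Theorem \ref{thm:f} (i) are obtained by deleting vertices from even-dimensional manifolds.

\begin{proposition} \label{prop:B*}
Let $d \ge 3$ and $(d-1)/2 < k \le d-1$. With $p$ and $Q$ as in Theorem \ref{thm:main}, there is a connected $(d-1)$-dimensional complex $\Delta$, Buchsbaum* over every field, such that $s_k(\Delta) \ge Q - O(Q/p)$ and $s_i(\Delta) = O(Q/p)$ for $i \ne k$.
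\end{proposition}
\begin{proof}
Let $M$ be the manifold of dimension $2k$ constructed above, for which there is a single leg. For $x \in S$, let $I_x$ be the set of vertices of $M$ whose edge separates $x$ from all other points. These sets are pairwise disjoint.

We claim that each $I_x$ meets each facet of $M$ exactly once. In the tree of a face of $M$, the foot of the leg is not an empty node of degree three, since the leg would then be bad or the tree interior. Deleting the leg from the tree of a facet therefore leaves a tree with $2k+1$ edges whose empty nodes still have degree at least three. This is the case of equality in the count \eqref{eq:edges}, with no legs. So every point is alone at a leaf, and the claim follows.

Let $m = 2k+1-d$, so that $1 \le m \le k$, and let $\Delta = M \sm (I_1 \cup \cdots \cup I_m)$. By Lemma \ref{lem:color}, $\Delta$ is connected and Buchsbaum* of dimension $d-1$ over every field, and $0 \le s_i(\Delta) \le s_i(M) = O(Q/p)$ for $i \ne k$. Consider the path whose nodes carry $0,1,\dots,k+1$ in this order, with the leg attached at $0$. Its $Q$ lifts are $k$-dimensional faces of $\Delta$. Since $s_k(\Delta) = (k+1)f_k(\Delta) + O(Q/p)$, the result follows.
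\end{proof}

We will use the following observation. If a closed convex set contains the origin and an unbounded sequence whose directions converge to that of a ray from the origin, then it contains this ray.

\begin{proof}[Proof of Theorem \ref{thm:f}]
The inequalities follow from parts (i) and (ii) of Theorem \ref{thm:known}, the latter applied to vertex links. For homology manifolds, the Dehn--Sommerville relations for the links give $a_i=0$ for $i > (d-1)/2$.

For the converse, the boundary of the simplex gives the origin, so it suffices to approach each positive axis of the coordinates \eqref{eq:coord}. Stacked spheres lie on the $g_1$-axis. For the other axes we let $p \to \infty$. The manifolds of Theorem \ref{thm:main} have $g_1 = O(Q/p)$, $a_k = cQ + O(Q/p)$ and $a_i = O(Q/p)$ for $i \ne k$. Since $a_1 = 2g_2+dg_1$, they approach the $g_2$-axis if $k=1$ and the $a_k$-axis if $2 \le k \le (d-1)/2$. This proves (ii). For $k > (d-1)/2$, the complexes of Proposition \ref{prop:B*} approach the $a_k$-axis. This proves (i).
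\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
The vectors \eqref{eq:gb} are nonnegative by Theorem \ref{thm:known} (iii). For each $j \le d/2$ and $n \ge 1$, the theorem of Billera and Lee \cite{BL} provides a sphere with $g_i = \binom{n+i-1}{i}$ for $i \le j$ and $g_i = 0$ for $j < i \le d/2$. These spheres approach the $\wg_j$-axis. We show that the manifolds $M$ of Theorem \ref{thm:main} approach the $\beta_k$-axis.

For $1 \le i \le (d-1)/2$ we have $a_i = (i+1)g_{i+1} + (d+1-i)g_i$. When $d=2i+1$, Klee's relation \cite{Kl} gives $g_{i+1} = (-1)^i \binom{d}{i}(\chi(M)-2)$. Substituting the definition of the $\wg_j$, and using Poincar\'e duality in this last case, we get
\begin{equation} \label{eq:a}
a_i = \begin{cases} (d+1-i)\,\wg_i + (i+1)\,\wg_{i+1} + (i+1)\binom{d+1}{i+1}\beta_i, & \text{if } 2i+2 \le d, \\[3pt] (d+1-i)\,\wg_i + (i+1)\binom{d}{i}\beta_i, & \text{if } 2i+1 = d. \end{cases}
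\end{equation}
All terms on the right are nonnegative. Moreover, $\wg_1 = O(Q/p)$ and $a_i = O(Q/p)$ for $i \ne k$. Hence every entry of \eqref{eq:gb} is $O(Q/p)$, except possibly $\beta_k$ and, when $d=2k+2$, the entry $\wg_{k+1}$. As $a_k = cQ + O(Q/p)$, this completes the proof unless $d=2k+2$.

Let $d=2k+2$. By \eqref{eq:few}, the dimension of $H_i(W,M;\FF)$ is $O(Q/p)$ for $i \le k+1$, so $\beta_k(M) = \beta_k(W) + O(Q/p)$. By \eqref{eq:few} and Lemma \ref{lem:boundary} (i), we also have $\beta_i(W) = O(Q/p)$ for $i \ne k$. Finally, \eqref{eq:short} and \eqref{eq:sW} give
\[ \chi(W) = \sum_{i=0}^d (-1)^i s_i(W) \int_0^1 x^i(1-x)^{d-i}\,dx = \frac{(-1)^k \, cQ}{(k+1)\binom{d+1}{k+1}} + O(Q/p). \]
Thus $(k+1)\binom{d+1}{k+1}\beta_k(M) = cQ + O(Q/p)$, and \eqref{eq:a} for $i=k$ yields $\wg_{k+1} = O(Q/p)$.
\end{proof}

\section{Further remarks}
\label{sec:further}

This section notes a quantitative consequence of the construction and two problems which it leaves open.

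\medskip
\noindent
1. Choose the $p_e$ to be distinct primes between $n$ and $2n$, for large $n$, and let $E = \binom{k+2}{2}$. Then $f_{k-1}(M) = O(n^{E-1})$, while $\beta_k(M)$ over $\ZZ/2$ has order $n^E$. So in every dimension at least $2k$ there are arbitrarily large homology manifolds with
\[ \beta_k \ge c' \, f_{k-1}^{\,E/(E-1)}, \]
where $c'>0$ depends only on $k$ and the dimension. We do not claim that this exponent is optimal. Our manifolds have many vertices, and we draw no conclusion about the sharpness of K\"uhnel's nonlinear bounds \cite[Conjecture 18]{Lu}.

\medskip
\noindent
2. Links in our manifolds are shown to be integral homology spheres, and the argument does not show that they are spheres. We leave open whether Theorems \ref{thm:f} (ii) and \ref{thm:betti} hold in all dimensions for combinatorial manifolds.

\medskip
\noindent
3. The complexes used in the proof of Theorem \ref{thm:f} are Buchsbaum* over every field. Hence, over any field, every linear inequality for the $f$-vectors of connected Buchsbaum* complexes is a consequence of those listed there. The listed inequalities hold over every field for which Theorem \ref{thm:known} (ii) does. That statement is the linear part of a question of Bj\"orner and Swartz \cite[Problem 4.2]{Sw}, and we have relied on it only in characteristic two.

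\end{document}
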